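\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\zone}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Rz}{\mathsf{R_0}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\QE}{\mathsf{Q_E}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Adv}{\mathsf{Adv}^{\pm}}
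\newcommand{\OR}{\mathsf{OR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Tight Simultaneous Separations between Combinatorial Measures\\ for Transitive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function is transitive if it is invariant under a transitive group of permutations of its variables. Chakraborty, Kayal and Paraashar constructed a transitive function whose deterministic query complexity is nearly quartic in its quantum query complexity. They asked whether the other separations known for general functions hold for transitive functions, and whether one conversion could give all of them.

We determine all the polynomial growth rates that seven measures can have simultaneously on transitive functions. The measures are deterministic, zero-error, bounded-error and quantum query complexity, certificate and randomized certificate complexity, and approximate degree. The possible rates form an explicit polytope, and each of its points is attained by cyclically invariant functions. In particular, randomized query complexity and certificate complexity can be nearly quartic in quantum query complexity for transitive functions. The previous exponent was two in both cases.

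We also show that every total function has a cyclically invariant counterpart with the same deterministic, zero-error and quantum query complexity, certificate complexity and approximate degree, up to subpolynomial factors. For bounded-error query complexity, such a conversion exists if and only if $\D(f)\le \R(f)^{2+o(1)}$ for all total $f$.
\end{abstract}

\section{Introduction}

How far apart can the combinatorial measures of a total Boolean function be? The measures in question include deterministic, zero-error and bounded-error query complexity ($\D$, $\Rz$, $\R$), bounded-error and exact quantum query complexity ($\Q$, $\QE$), certificate and randomized certificate complexity ($\C$, $\RC$), degree and approximate degree ($\deg$, $\adeg$), and block sensitivity, sensitivity and spectral sensitivity ($\bs$, $\s$, $\lambda$). All of them are polynomially related \cite{BW,Huang,ABK+}. To find the exponent for a pair of measures one needs two things:
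\begin{itemize}
\item a relationship valid for all functions, such as $\D(f)=O(\Q(f)^4)$ \cite{ABK+};
\item a separating function that matches it, such as the pointer function of \cite{ABBL}.
\end{itemize}
Several exponents have been found recently. Certificate complexity can be nearly quartic in $\Q$ and nearly quadratic in $\R$ \cite{AIK,BK}, and $\R$ can be nearly quartic in $\Q$ \cite{OAI}. Others remain open. For example, the exponent for $\D$ against $\R$ is only known to lie between $2$ and $2.943$ \cite{Kot}.

\medskip
\noindent\textbf{Transitive Functions:} A function on $N$ variables is \emph{transitive} if it is invariant under a transitive subgroup of $\mathsf{S}_N$. Examples are graph properties and \emph{cyclically invariant} functions, which are invariant under rotations of $\Z_N$. The functions behind the strongest separations have no such symmetry, since their variables play different roles.

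Chakraborty, Kayal and Paraashar \cite{CKP} made the pointer functions transitive. Their main theorem gives a transitive $F$ for which $\D(F)$ is at least $\Q(F)^4$, $\Rz(F)^2$ and $\deg(F)^2$, up to polylogarithmic factors. Their method did not reach the separations based on cheat sheets \cite{ABK16}, those of Bun and Thaler \cite{BT}, or those of Balodis et al.\ \cite{BBGJK}. For instance, the best exponents that they list for transitive functions are $2$ for $\R$ against $\Q$, and $1$ for $\Q$ against $\adeg$. They also asked whether an arbitrary function can be converted into a transitive one with similar measures. A conversion of this kind is known for partial functions \cite{BCG}, but it does not preserve totality.

There is a real obstacle. Kulkarni and Tal \cite{KT} showed that a non-constant transitive function on $N$ variables has $\RC=\Omega(\sqrt N)$ and $\adeg=\Omega(N^{1/4})$. So a transitive function with a quartic gap between $\R$ and $\Q$ must have $\R$ nearly linear in $N$. The functions cited above have polynomially more variables than that.

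\medskip
\noindent\textbf{Our Results:} We show that, for the seven measures
\[
\M=\{\D,\ \Rz,\ \R,\ \C,\ \RC,\ \Q,\ \adeg\},
\]
the bound of Kulkarni and Tal is the only obstacle.

\begin{theorem}\label{thm:main}
For real numbers $(e_M)_{M\in\M}$ the following are equivalent.
\begin{enumerate}
\item For infinitely many $N$ there is a transitive $F_N:\zone^N\to\zone$, and $M(F_N)=N^{e_M+o(1)}$ for every $M\in\M$.
\item The same holds for all $N$, with every $F_N$ cyclically invariant.
\item The numbers satisfy
\begin{equation}\label{eq:polytope}
\begin{gathered}
\tfrac12\le e_{\RC}\le\min\{e_{\C},e_{\R}\},\qquad
\max\{e_{\C},e_{\R}\}\le e_{\Rz}\le e_{\D}\le 1,\\
\tfrac12 e_{\RC}\le e_{\adeg}\le e_{\Q}\le e_{\R}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

The function of \cite{CKP} gives one point of this polytope, with $e_{\D}=1$, $e_{\Rz}=e_{\R}=e_{\C}=e_{\RC}=1/2$ and $e_{\Q}=e_{\adeg}=1/4$. Raising $e_{\Rz}$, $e_{\R}$ and $e_{\C}$ to $1$ gives another point. So there is a single family of transitive functions for which both $\R$ and $\C$ are $\Q^{4-o(1)}$. More generally, all $42$ pairs of distinct measures in $\M$ are settled.

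\begin{corollary}\label{cor:pairs}
Let $A,B\in\M$, and let $\alpha(A,B)$ be the entry in row $A$ and column $B$ of Table~\ref{tab:main}. Every transitive $F$ satisfies $A(F)=O(B(F)^{\alpha(A,B)})$. No smaller exponent is valid, even for cyclically invariant functions.
\end{corollary}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c|c|c}
 & $\D$ & $\Rz$ & $\R$ & $\C$ & $\RC$ & $\Q$ & $\adeg$\\
\hline\hline
$\D$ & 1 & 2 & $2^*$ & 2 & $2^*$ & 4 & 4\\
$\Rz$ & 1 & 1 & 2 & 2 & $2^*$ & \textbf{4} (3) & 4\\
$\R$ & 1 & 1 & 1 & 2 & $2^*$ & \textbf{4} (2) & 4\\
$\C$ & 1 & 1 & \textbf{2} (1) & 1 & 2 & \textbf{4} (2) & \textbf{4} (2)\\
$\RC$ & 1 & 1 & 1 & 1 & 1 & 2 & 2\\
$\Q$ & 1 & 1 & 1 & 2 & $2^*$ & 1 & \textbf{4} (1)\\
$\adeg$ & 1 & 1 & 1 & \textbf{2} (1) & \textbf{2} (1) & 1 & 1
\end{tabular}
\caption{The optimal exponents $\alpha(A,B)$ for transitive functions. Bold entries are new separations, with the exponent from \cite{CKP} in parentheses. For the starred entries \cite{CKP} lists the upper bound $3$. The upper bound $2$ is immediate from \cite{KT}.}
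\label{tab:main}
\end{table}

Our second theorem is a general conversion. The number of variables of $f$ plays no role in it.

\begin{theorem}\label{thm:convert}
For every $\eps>0$ there is a $d_0$ with the following property. For every total function $f$ with $d=\D(f)\ge d_0$ there is a cyclically invariant total function $F$ on at most $d^{1+\eps}$ variables such that
\begin{align*}
d^{-\eps}&\le \frac{M(F)}{M(f)}\le d^{\eps} &&\text{for } M\in\{\D,\Rz,\C,\Q,\adeg\},\\
d^{-\eps}&\le \frac{M(F)}{\max\{M(f),\sqrt d\}}\le d^{\eps} &&\text{for } M\in\{\R,\RC,\deg\}.
\end{align*}
\end{theorem}

For $\R$ and $\RC$ the term $\sqrt d$ is forced, because every transitive function has $\D=O(\RC^2)=O(\R^2)$. Hence a conversion that preserves both $\D$ and $\R$ up to subpolynomial factors exists if and only if $\D(f)\le\R(f)^{2+o(1)}$ for all total $f$. The same equivalence holds with $\RC$ in place of $\R$. We do not decide either inequality.

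The same functions improve the separations that involve the other measures.

\begin{theorem}\label{thm:other}
For every $\eps>0$ there are cyclically invariant functions $F$, with $B(F)$ arbitrarily large, such that $A(F)\ge B(F)^{a-\eps}$ in each of the following cases:
\begin{enumerate}
\item $a=2$, with $A\in\{\C,\Q\}$ and $B=\deg$, or with $A=\adeg$ and $B\in\{\bs,\s,\lambda\}$;
\item $a=3$, with $A\in\{\C,\Q\}$ and $B=\s$;
\item $a=4$, with $A\in\{\C,\Q\}$ and $B=\lambda$.
\end{enumerate}
\end{theorem}

Since $\Q\le\QE$, the separations for $\Q$ also hold for $\QE$. The exponents listed in \cite{CKP} are $1.63$ for $(\C,\deg)$, $1$ for the other pairs in the first item, and $2$ for the pairs in the other two items. Corollary~\ref{cor:pairs} and Theorem~\ref{thm:other} improve every entry that \cite{CKP} marks as lagging behind general functions. Up to subpolynomial factors, they give the separations sought in the first three open problems of that paper.

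We do not claim new separation exponents for general functions. Our functions start from the constructions in \cite{ABBL,ABK16,BT,She,BHT,BK,OAI}. What is new is that they can be made transitive with no loss in the exponents, and that together they generate every possible behaviour of the seven measures.

\section{Basic definitions and notations}

Logarithms are in base $2$. Functions are total unless they are called partial. The notation $\tO$ hides factors polylogarithmic in the size parameter. Hidden constants may depend on fixed parameters such as $\eps$, and size parameters are assumed to be large.

\subsection{Complexity measures of Boolean functions}

We use the standard definitions \cite{BW,ABK+}, with error $1/3$ for $\R$, $\Q$ and $\adeg$. The measure $\Rz$ is the worst-case expected cost of an algorithm that never errs. A \emph{$b$-certificate} is a partial assignment that forces the value $b$. We write $\C(f,x)$ for the size of a smallest certificate consistent with $x$, and $\C_b(f)$ for its maximum over $f^{-1}(b)$. An \emph{unambiguous collection} for $f$ is a set of pairwise inconsistent $1$-certificates that covers $f^{-1}(1)$. The least possible maximum size of a certificate in such a collection is $\UC_1(f)$.

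A \emph{sensitive block} at $x$ is a set of variables such that flipping all of them changes $f(x)$. A minimal sensitive block has size at most $\s(f)$, since each of its variables is sensitive after the flip.

\begin{defi}[Randomized certificate complexity]
$\RC(f,x)$ is the minimum of $\sum_i w_i$ over weights $w_i\ge0$ that give every sensitive block at $x$ total weight at least $1$. We put $\RC(f)=\max_x\RC(f,x)$.
\end{defi}

Up to a constant factor this is Aaronson's measure \cite{Aar,Tal,GSS}. By linear programming duality, there is a distribution on the minimal sensitive blocks at $x$ under which each variable lies in the block with probability at most $1/\RC(f,x)$.

\begin{theorem}[Known relationships]\label{thm:known}
For every non-constant total function,
\begin{gather*}
\lambda\le\s\le\bs\le\RC\le\C\le\Rz\le\D,\qquad \adeg\le\deg\le\min\{\UC_1,\D\},\\
\RC=O(\R),\quad \R=O(\Rz),\quad \Q=O(\R),\quad \adeg=O(\Q).
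\end{gather*}
Moreover $\D\le\C^2$ and $\D\le\bs^3$ (see \cite{BW}), $\RC=O(\adeg^{\,2})$ \cite{KT}, and $\lambda=O(\adeg)$ and $\D=O(\adeg^{\,4})$ \cite{ABK+}.
\end{theorem}

A map $G:\zone^N\to\zone^n$ is \emph{$\ell$-local} if each output bit depends on at most $\ell$ input bits. The next observation is immediate from the definitions and standard error reduction.

\begin{observation}\label{obs:basic}
Let $M\in\M\cup\{\deg\}$.
\begin{enumerate}
\item If $G$ is $\ell$-local, then $M(f\circ G)=O(\ell\, M(f))$, and likewise for $\UC_1$. Fixing or identifying variables does not increase $M$.
\item The XOR of a bounded number of functions $f_i$ on disjoint variables has measure $\Theta(\max_i M(f_i))$.
\item If $f$ is the OR of functions that accept disjoint sets and have decision trees of depth at most $k$, then $\UC_1(f)\le k$.
\end{enumerate}
\end{observation}

For a partial function $g$, let $g^c:\Dom(g)^c\to\zone^c$ evaluate $g$ on $c$ separate inputs.

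\begin{theorem}[Direct products \cite{Dru,LR}]\label{thm:dp}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds for $M\in\{\R,\Q\}$, every partial Boolean function $g$ and every $c\ge1$. An algorithm of type $M$ with at most $\gamma M(g)$ queries computes $g^c$ with worst-case success probability at most $2^{-\gamma c}$.
\end{theorem}

\begin{theorem}[Adversary bound \cite{HLS,Rei}]\label{thm:adv}
For total Boolean functions, $\Q(f)=\Theta(\Adv(f))$ and $\Adv(f\circ g)\ge\Adv(f)\Adv(g)$. Here $f\circ g$ applies $g$ to disjoint blocks of variables.
\end{theorem}

\subsection{Some Boolean functions and their properties}

We use four families from earlier work.

\begin{theorem}[Pointer function \cite{ABBL}; see \cite{CKP} for the degree]\label{thm:pointer}
For every $n$ there is a function on $\tO(n^2)$ variables with $\D=\Omega(n^2)$, $\Rz=\tO(n)$, $\Q=\tO(\sqrt n)$ and $\deg=\tO(n)$.
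\end{theorem}

\begin{theorem}[Ben-David and Kothari \cite{BK}]\label{thm:BK}
For every $n$ there is a function on $\tO(n^3)$ variables with $\C_0=\Omega(n^2)$, $\UC_1=\tO(n)$, $\R=\tO(n)$ and $\Q=\tO(\sqrt n)$.
\end{theorem}

\begin{theorem}[Sherstov \cite{She}]\label{thm:She}
For every $\delta>0$ and all large $n$ there is a monotone DNF on $n$ variables, of width $O_\delta(1)$, with approximate degree $\Omega(n^{1-\delta})$.
\end{theorem}

Monotonicity is no restriction here. Replacing each negated variable by a new variable at most doubles $n$ and does not decrease the approximate degree.

For $q$ a power of $2$, let $H$ be the orthogonal $q\times q$ Walsh--Hadamard matrix. For $z_1,\dots,z_k\in\{\pm1\}^q$ put
\[
\Phi=q^{-1}z_1^{T}H\,\mathrm{diag}(z_2)\,H\cdots\mathrm{diag}(z_{k-1})\,Hz_k .
\]
The partial function \emph{$k$-Forrelation} is $1$ if $\Phi\ge2^{-5k}$ and $0$ if $|\Phi|\le2^{-5k-1}$.

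\begin{theorem}[Bansal and Sinha \cite{BS}]\label{thm:forr}
For fixed $k\ge2$, $k$-Forrelation has $\Q=O(1)$ and $\R=\widetilde\Omega(q^{1-1/k})$.
\end{theorem}

\subsection{Finding the champion of a tournament}

Suppose that for each pair of distinct $i,j\in[K]$ we have a procedure, called a \emph{duel}, that makes at most $\tau$ queries and selects $i$ or $j$. An index is a \emph{champion} if it is selected in each of its duels with probability at least $1-K^{-2}$. A knockout with $K-1$ duels finds the champion, if there is one, with probability at least $1-1/K$. The next lemma is the sink-finding method of Sun, Yao and Zhang \cite{SYZ}, for duels whose outcomes may be random.

\begin{lemma}\label{lem:duel}
Given quantum duels, there is a quantum algorithm with $O(\tau\sqrt K\log^3K)$ queries that outputs the champion, if there is one, with probability at least $0.9$.
\end{lemma}

\begin{proof}
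Fix an input with champion $w$. Let $p(i,j)$ be the probability that $i$ is selected against $j$, and put $p(i,i)=0$. Then $p(i,j)+p(j,i)\le1$. We build a list $L$ of at most $r=\lceil\log K\rceil+7$ indices, starting from the empty list. Put $\sigma(i)=\prod_{j\in L}p(i,j)$ and $W=\sum_i\sigma(i)$.

Consider picking a uniform $i$ and running its duels against the members of $L$. It survives all of them with probability $W/K$, and conditioned on survival it has distribution $\sigma/W$. If $w\notin L$, then $W\ge\sigma(w)\ge1/2$. In that case amplitude amplification \cite{BHMT} with $O(\sqrt K\log K)$ calls yields a survivor except with probability $1/K$. The survivor still has distribution $\sigma/W$. We append it to $L$, and we stop extending $L$ if none was found. The expected new value of $W$ is
\[
\frac1W\sum_{i,j}\sigma(i)\sigma(j)p(i,j)\le \frac W2 .
\]
By Markov's inequality, $r$ indices other than $w$ are appended with probability at most $2K\cdot2^{-r}\le1/64$. So $w$ enters $L$ except with probability $1/64+r/K$. A knockout on $L$ then finds it.
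\end{proof}

\subsection{Transitive functions}

We include the short proof of the bound that governs all our parameters.

\begin{lemma}[Kulkarni and Tal \cite{KT}]\label{lem:KT}
A non-constant transitive function $F$ on $N$ variables has $\RC(F)\ge\sqrt N$.
\end{lemma}

\begin{proof}
Let $B$ be a minimal sensitive block at $0^N$, so that $|B|\le\s(F)\le\RC(F)$. Every image of $B$ under the group is a sensitive block at $0^N$. A uniformly random image contains each variable with probability $|B|/N$. Averaging the constraints on optimal weights at $0^N$ gives $\RC(F)\,|B|/N\ge1$.
\end{proof}

\section{High-level description of our techniques}

The proof has three steps.

First we make an arbitrary function cyclically invariant (Section~\ref{sec:cyclic}). We write its input on a cycle of length $N$, together with a fixed pattern of $O(\sqrt N)$ bits that marks where the input starts. The pattern can be located with $\tO(\sqrt N)$ deterministic queries or $\tO(N^{1/4})$ quantum queries. These are the least costs that Lemma~\ref{lem:KT} and Theorem~\ref{thm:known} allow. So the step is essentially free for any function that has few enough variables. Cyclically invariant functions with $\Q=\tO(N^{1/4})$ go back to \cite{SYZ}.

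Next we reduce the number of variables (Section~\ref{sec:reduce}). Fixing variables is known to lose hardness in general \cite{GNRS}, so we use local maps instead. For certificate complexity we identify variables at random, and then substitute parities along an expander, as in Razborov's hardness condensation \cite{Raz}. For cheat sheets we let all the cells share one array, which is only logarithmically longer than a single cell. Each cell is an XOR of shifted rows of the array, as in Maurer's bounded-storage cipher \cite{Mau}.

Finally we build, for each $A\in\M$, one \emph{extremal} function (Section~\ref{sec:extremal}). Its measure $A$ is nearly its number of variables, and all the other measures are simultaneously as small as Table~\ref{tab:main} allows. The XOR of seven extremal functions of suitable sizes realizes any point of \eqref{eq:polytope}. This idea also gives Theorem~\ref{thm:convert}. For five of the measures we do not compress $f$ at all, and we use an extremal function with the same value instead.

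\section{Making a function cyclically invariant}\label{sec:cyclic}

\begin{theorem}\label{thm:embed}
Let $f$ have $n\le N-3\lceil\sqrt N\rceil$ variables. There is a cyclically invariant $F:\zone^N\to\zone$ that has $f$ as a restriction and satisfies
\begin{align*}
M(F)&=O(M(f))+\tO(\sqrt N) &&\text{for } M\in\{\D,\Rz,\R,\C,\RC,\deg\},\\
M(F)&=O(M(f))+\tO(N^{1/4}) &&\text{for } M\in\{\Q,\adeg\}.
\end{align*}
Moreover, $F$ has an unambiguous collection that is closed under rotation and whose certificates have size at most $\UC_1(f)+3\lceil\sqrt N\rceil$.
\end{theorem}

\subsection{Function definition}

Let $k=\lceil\sqrt N\rceil$. The \emph{frame} is the partial assignment on $\Z_N$ that has ones on $[0,k-1]$, zeros on $[N-k,N-1]$, and zeros on the multiples of $k$ in $[k,N-k-1]$. It fixes at most $3k$ positions. Choose $n$ other positions $i_1,\dots,i_n$. We say that $x$ is \emph{framed at $t$} if $(x_{t+i})_{i\in\Z_N}$ is consistent with the frame. With $x^{(t)}=(x_{t+i_1},\dots,x_{t+i_n})$, define
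\[
F(x)=\begin{cases} f(x^{(t)}) & \text{if $x$ is framed at $t$,}\\ 0&\text{if $x$ is not framed at any $t$.}\end{cases}
\]

\subsection{Proof of transitivity}

\begin{claim}\label{cl:unique}
A string is framed at no more than one $t$. Hence any two distinct rotations of the frame conflict at some position.
\end{claim}

\begin{proof}
Consider a cyclic interval of length $k$ other than $[0,k-1]$. If it meets $[0,k-1]$, it contains $k$ or $N-1$. Otherwise it contains a multiple of $k$ in $[k,N-1]$. In both cases it contains a zero of the frame. So a string framed at $t$ has exactly one interval of $k$ consecutive ones, and that interval starts at $t$.
\end{proof}

Thus $F$ is well defined. Rotating $x$ moves $t$ and leaves $x^{(t)}$ unchanged, so $F$ is cyclically invariant. Fixing the frame at $0$, and fixing the unused positions arbitrarily, gives $f$.

\subsection{Properties of the function}

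\begin{claim}\label{cl:locate}
One can find $t$, or report that $x$ is not framed, with $\tO(\sqrt N)$ deterministic queries. One can also do so with $\tO(N^{1/4})$ quantum queries and error at most $1/100$.
\end{claim}

\begin{proof}
Call the multiples of $k$ in $[0,N-1]$ \emph{anchors}. There are at most $k$ of them, and every cyclic interval of length $k$ contains one. For an anchor $a$, run a binary search for the first $1$ among $x_{a-k},\dots,x_a$, as if these bits were zeros followed by ones. Let $t(a)$ be the position returned. If $x$ is framed at $t$ and $a\in[t,t+k-1]$, then the bits do have this form, and $t(a)=t$.

In a duel between anchors $a$ and $a'$, compute $t(a)$ and $t(a')$. If they are equal, select the smaller anchor. Otherwise query a position where the frames at $t(a)$ and $t(a')$ conflict, and select the anchor whose frame agrees with the answer. This takes $O(\log N)$ queries. If $x$ is framed at $t$, the smallest anchor with $t(a)=t$ is selected in all its duels.

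Find a candidate by a knockout or by Lemma~\ref{lem:duel}. Then check its frame, either by reading it or by Grover search. A constant number of repetitions reduces the quantum error to $1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For $\D$, $\Rz$, $\R$ and $\Q$, apply Claim~\ref{cl:locate} and then evaluate $f$. For $\C$ and $\RC$, take the positions read by the deterministic algorithm of Claim~\ref{cl:locate}, with weight $1$. If $x$ is framed at $t$, add a certificate or optimal weights for $x^{(t)}$.

We have $F(x)=\sum_t[x\text{ is framed at }t]\,f(x^{(t)})$, so $\deg(F)\le\deg(f)+3k$. For the unambiguous collection, join the frame to each certificate of an optimal collection for $f$ and take all rotations.

For $\adeg$, let $p_t(x)$ be the probability that the quantum algorithm of Claim~\ref{cl:locate} outputs $t$. This is a polynomial of degree $\tO(N^{1/4})$. Let $q$ be a polynomial of degree $O(\adeg(f))$ that maps $\zone^n$ into $[0,1]$ and approximates $f$ within $1/10$. Then $\sum_tp_t(x)q(x^{(t)})$ approximates $F$ within $1/10+1/100$.
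\end{proof}

\section{Reducing the number of variables}\label{sec:reduce}

\subsection{Certificate complexity}

\begin{theorem}\label{thm:condC}
Let $t=\C(f)=\C_b(f)$ be large. There is an $O(\log t)$-local map $G$ on $O(t\log t)$ variables such that $\C_b(f\circ G)\ge t$.
\end{theorem}

\begin{proof}
After negating some variables we may assume that $f(0^n)=b$ and $\C(f,0^n)=t$.

\emph{Step 1: down to $t^8$ variables.} For each set $W$ of fewer than $t$ variables, some input that vanishes on $W$ has value $1-b$. So we can fix a $(1-b)$-certificate $p_W$ of size at most $t$ that assigns $1$ to no variable of $W$. Let $h:[n]\to[t^8]$ be uniformly random, and put $g(z)=f(z_{h(1)},\dots,z_{h(n)})$. We show that $\C(g,0)>t/8$ with positive probability.

Suppose that $|J|\le t/8$ and that setting $z$ to zero on $J$ forces $g=b$. Then every $p_W$ has a variable $v$ of value $1$ such that either $h(v)\in J$, or $h(v)=h(v')$ for a variable $v'$ of value $0$ in $p_W$. Otherwise the string that is $1$ exactly on the images of the ones of $p_W$ would vanish on $J$ and have value $1-b$. In the first case we write $v'=*$.

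Start from $W=\emptyset$, choose such a pair $(v,v')$, add $v$ to $W$, and repeat. This gives pairs $(v_1,v'_1),\dots,(v_t,v'_t)$ with distinct $v_i$. The certificates $p_W$ do not depend on $h$, so there are at most $t^{2t}$ possible sequences of pairs.

Fix $J$ and one such sequence. The pairs are the edges of a loopless graph on $[n]\cup\{*\}$ with at least $t$ non-isolated vertices. So the graph contains a forest with at least $t/2$ edges. Root each tree, at $*$ if it contains $*$, and reveal $h$ from the roots outwards. The condition on each edge holds with conditional probability at most $t/t^8$. There are at most $(2t^8)^{t/8}$ sets $J$. Hence the probability of failure is at most
\[
(2t^8)^{t/8}\cdot t^{2t}\cdot t^{-7t/2}=\bigl(2^{1/8}t^{-1/2}\bigr)^t<1 .
\]
Fix a good $h$. Note that $\C(g)\le t$.

\emph{Step 2: down to $O(t\log t)$ variables.} Let $\ell=\lceil8\log t\rceil+2$, and take $\ell$ layers of $512t$ new variables each. For each $i\in[t^8]$, let $\Gamma(i)$ consist of one random variable from each layer. Write $\Gamma(S)=\bigcup_{i\in S}\Gamma(i)$. If $|S|=s\le2t$, each of the $\ell s$ choices repeats an earlier one with conditional probability at most $2^{-8}$. So at least $\ell s/4$ repeats occur with probability at most $2^{\ell s}2^{-2\ell s}$. Since $\sum_{s\ge1}(t^82^{-\ell})^s<1$, we can fix $\Gamma$ such that
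\[
|\Gamma(S)|\ge\tfrac34\ell|S|\qquad\text{whenever }|S|\le2t .
\]
Substitute $z_i=\bigoplus_{j\in\Gamma(i)}y_j$ into $g$. The result is $f\circ G$ for an $\ell$-local map $G$.

Let $J$ be a set of at most $\ell t/32$ new variables. Let $W$ be a largest set with $|W|\le2t$ and $|\Gamma(W)\setminus J|\le\ell|W|/2$. By expansion, $|W|\le4|J|/\ell\le t/8$. So by Step~1, $g$ has a $(1-b)$-certificate of size at most $t$ that assigns $1$ to no variable of $W$. Let $T$ be the set of its variables outside $W$.

For nonempty $S\subseteq T$, the maximality of $W$ gives $|\Gamma(S)\setminus(J\cup\Gamma(W))|>\ell|S|/2$. So some variable outside $J\cup\Gamma(W)$ lies in exactly one $\Gamma(i)$ with $i\in S$. Therefore the forms $z_i$, $i\in T$, remain linearly independent over $\mathbb F_2$ when $y$ is set to zero on $J\cup\Gamma(W)$. We can thus satisfy the certificate by a string $y$ that vanishes on $J$. Hence $\C(f\circ G,0)>\ell t/32\ge t$.
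\end{proof}

\subsection{Randomized certificate complexity and degree}

\begin{lemma}\label{lem:condRC}
Let $t=\RC(f)$ be large. There is an $O(\log t)$-local map $G$ on $\lfloor t\rfloor$ variables such that $\RC(f\circ G)\ge\lfloor t\rfloor$. Also, $f$ has a restriction to $\deg(f)$ variables that has degree $\deg(f)$.
\end{lemma}

\begin{proof}
Take $x$ with $\RC(f,x)=t$. Sample $m=\lfloor t\rfloor$ minimal sensitive blocks $B_1,\dots,B_m$ independently from the dual distribution. Let $p_i\le1/t$ be the probability that a sample contains $i$. Then $\sum_ip_i\le\s(f)\le t$. The probability that some variable lies in at least $\ell$ samples is at most
\[
\sum_i\frac{(mp_i)^\ell}{\ell!}\le\sum_i\frac{mp_i}{\ell!}\le\frac{t^2}{\ell!},
\]
which is below $1$ for some $\ell=O(\log t)$. Fix a good sample and put $G(y)_i=x_i\oplus\bigvee_{j:\,i\in B_j}y_j$. All $m$ variables of $f\circ G$ are sensitive at $0$.

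For the degree, fix to zero all variables outside a monomial of maximum degree.
\end{proof}

\subsection{Overlapping cheat sheets}

Let $m$ be large and let $c=\lceil(5/\gamma)\log m\rceil$, with $\gamma$ from Theorem~\ref{thm:dp}. Let $\ell=O(\log m)$ be a multiple of $4$ with $2^\ell>2^{c+1}\ell m^2$. We call the elements of $\zone^c$ \emph{addresses}.

\begin{defi}
A \emph{memory of width $m$} is an array $y$ of bits indexed by $[\ell]\times\Z_m$. Each address $a$ has a fixed shift vector $\sigma(a)\in\Z_m^\ell$. The \emph{lines} of $a$ are the $m$ disjoint sets
\[
L(a,j)=\{(r,\sigma_r(a)+j):r\in[\ell]\},\qquad j\in\Z_m .
\]
The \emph{cell} $\cell_a(y)\in\zone^m$ has as its $j$th bit the XOR of $y$ over $L(a,j)$. A set $U$ of positions \emph{exposes} $a$ if it contains at least $\ell/4$ points of some line of $a$.
\end{defi}

A memory has $\tO(m)$ bits, and reading one bit of a cell takes $\ell$ queries.

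\begin{lemma}\label{lem:expose}
The shifts can be chosen so that every set of at most $m/256$ positions exposes fewer than $m$ addresses.
\end{lemma}

\begin{proof}
Choose the shifts independently and uniformly, and fix $U$. The points of a line lie in $U$ independently, each with probability at most $2^{-8}$. So $U$ exposes a given address with probability at most $m\cdot2^\ell\cdot2^{-2\ell}$. These events are independent for different addresses. Thus $U$ exposes at least $m$ addresses with probability at most $(2^cm2^{-\ell})^m$. There are at most $(2\ell m)^m$ sets $U$, and the union bound is below $1$ by the choice of $\ell$.
\end{proof}

Fix such shifts, and put $\eta=\min\{\gamma,1/256\}$. The next lemma says that a cell is hidden from any algorithm that cannot compute its address. The quantum case uses the recording of queries in the Fourier basis, in the style of Zhandry \cite{Zha}.

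\begin{lemma}\label{lem:hide}
Let $M\in\{\R,\Q\}$, let $g$ be a partial function with $M(g)\le m$, and put $T=\lfloor\eta M(g)\rfloor$. There is a distribution $\mu$ on $\Dom(g)^c$ such that the following holds for every map $w:\Dom(g)^c\to\zone^m$. Define two distributions of pairs $(x,y)$:
\begin{itemize}
\item under $\nu_0$, $x\sim\mu$ and $y$ is a uniform memory;
\item under $\nu_1$, $x\sim\mu$ and $y$ is uniform subject to $\cell_{g^c(x)}(y)=w(x)$.
\end{itemize}
Then the acceptance probabilities of any $T$-query algorithm of type $M$ under $\nu_0$ and $\nu_1$ differ by at most $6/m$.
\end{lemma}

\begin{proof}
Write $a(x)=g^c(x)$. By Theorem~\ref{thm:dp} and the minimax theorem, there is a $\mu$ under which every $T$-query algorithm of type $M$ finds $a(x)$ with probability at most $m^{-5}$. This has the following consequence:
\begin{quote}
$(\ast)$\quad If an algorithm of type $M$ makes at most $T$ queries to $x\sim\mu$ and outputs a set $U$ of at most $T$ memory positions, then $U$ exposes $a(x)$ with probability at most $m^{-4}$.
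\end{quote}
Indeed, the algorithm could go on to guess a random exposed address, and there are fewer than $m$ of them.

\emph{Randomized algorithms.} Fix $x$. As long as the queried memory positions do not expose $a(x)$, they contain no whole line of $a(x)$, so their values are uniform under both distributions. The difference in acceptance probabilities is therefore at most the probability under $\nu_0$ that the queried set exposes $a(x)$. An algorithm with access to $x$ alone can simulate the run under $\nu_0$, so this is at most $m^{-4}$ by $(\ast)$.

\emph{Quantum algorithms.} Use phase queries, and fix $x$. The state after $t$ queries is
\[
\psi_t(y)=\sum_{|U|\le t}\chi_U(y)\,\phi_{t,U},\qquad \chi_U(y)=(-1)^{\sum_{u\in U}y_u},
\]
where the vectors $\phi_{t,U}$ do not depend on $y$. Let $\psi'_t$ be the part of this sum over the sets $U$ that do not expose $a(x)$. Let $\delta_t$ be the sum of $\|\phi_{t,U}\|^2$ over the remaining sets. An algorithm with access to $x$ alone can keep $y$ in uniform superposition, simulate $t$ queries, and measure $y$ in the Hadamard basis. It obtains $U$ with probability $\|\phi_{t,U}\|^2$. So $(\ast)$ gives $\E_{x\sim\mu}\,\delta_t\le m^{-4}$.

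For a vector-valued function of $y$, let $\|\cdot\|_{(b)}$ be its $L^2$ norm under $\nu_b$ conditioned on $x$. Call $U$ \emph{sparse} if it has at most $\ell/4$ points on each line of $a(x)$. The symmetric difference of two distinct sparse sets is nonempty and contains no whole line. So the characters of sparse sets are orthonormal under both distributions, and the two norms agree on their span.

Write $\psi_t=A_t\psi_{t-1}$, where $A_t$ is a query followed by a unitary. It is unitary for each $y$, so it preserves both norms. It changes each set $U$ by at most one point, so $A_t\psi'_{t-1}-\psi'_t$ lies in the sparse span. Hence
\[
\|A_t\psi'_{t-1}-\psi'_t\|_{(1)}=\|A_t\psi'_{t-1}-\psi'_t\|_{(0)}\le\sqrt{\delta_{t-1}}+\sqrt{\delta_t}.
\]
Since $\psi_0=\psi'_0$, telescoping gives $\|\psi_T-\psi'_T\|_{(1)}\le2\sum_{t=1}^T\sqrt{\delta_t}$. Also $\|\psi_T-\psi'_T\|_{(0)}=\sqrt{\delta_T}$.

If $\Pi$ is the accepting projector, then $\Pi\psi'_T$ lies in the sparse span, so its two norms agree. Thus the two norms of $\Pi\psi_T$ differ by at most $3\sum_t\sqrt{\delta_t}$. Their squares are the acceptance probabilities, which differ by at most twice as much. Averaging over $x$ and using concavity gives the bound $6T/m^2\le6/m$.
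\end{proof}

\section{Extremal functions for the seven measures}\label{sec:extremal}

\begin{theorem}\label{thm:extremal}
Let $A\in\M$ and $\eps>0$. For all large $t$ there is a total function $E_A(t)$ on at most $t^{1+\eps}$ variables such that
\[
A(E_A(t))\ge t^{1-\eps},\qquad B(E_A(t))\le t^{1/\alpha(A,B)+\eps}\quad\text{for all }B\in\M .
\]
For $A\in\{\D,\Rz,\R,\C,\Q\}$ its degree is at most $t^{1/2+\eps}$. For $A\in\{\C,\Q\}$ the same bound holds for $\UC_1$. For $A=\C$ the lower bound holds for $\C_0$.
\end{theorem}

The bounds with $\alpha(A,B)=1$ follow from the number of variables. By Theorem~\ref{thm:known}, an upper bound on $\Rz$ gives one on $\R$ and $\C$. An upper bound on $\R$ or $\C$ gives one on $\RC$, and an upper bound on $\Q$ gives one on $\adeg$. We use these facts without further mention.

Three cases are now immediate. For $E_{\RC}(t)$ take $\OR$ on $\lceil t\rceil$ variables. For $E_{\D}(t)$ take the function of Theorem~\ref{thm:pointer} with $n=\lceil\sqrt t\rceil$. For $E_{\C}(t)$ take the function of Theorem~\ref{thm:BK} with the same $n$. It has $\C=\C_0$, and $\C\le\bs^2=O(\R^2)=\tO(t)$ (see \cite{BW}). Apply Theorem~\ref{thm:condC} to it. The upper bounds are preserved by Observation~\ref{obs:basic}.

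\subsection{Separations between randomized query complexity and other measures}

The function in this subsection is the winner function of OpenAI \cite{OAI}; see also the account in \cite{Ye}. The original has a separate cell for each address. We replace its tables by memories.

\subsubsection{Function definition}

Let $n$ be a power of $2$, and let $g$ be a partial function on at most $n$ bits. Assume that a circuit with $\tO(n)$ gates of fan-in two decides membership in $\Dom(g)$ and evaluates $g$ on $\Dom(g)$. Choose $m\ge n$, with $m=\tO(n)$, so that a cell has room for the gate values of $c$ copies of this circuit followed by $n$ pointers in $[n]$. This is possible because $c=O(\log n)$.

The input of $\Win_g$ has $n$ \emph{columns}. Column $i$ consists of a string $z_i\in\zone^n$, a tuple $x_i$ of $c$ inputs to $g$, and a memory $y_i$ of width $m$. It is a \emph{winner} if
\begin{enumerate}
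\item $z_i=1^n$;
\item $x_i\in\Dom(g)^c$; we then call $a=g^c(x_i)$ its address;
\item $\cell_a(y_i)$ begins with the correct gate values on $x_i$, followed by pointers $p_1,\dots,p_n$ such that bit $p_j$ of $z_j$ is $0$ for every $j\ne i$.
\end{enumerate}
The function $\Win_g$ is $1$ exactly when there is a winner. It is total and has $\tO(n^2)$ variables. There is at most one winner.

\subsubsection{Properties of the function}

\begin{claim}\label{cl:upper}
$\C(\Win_g)$ and $\UC_1(\Win_g)$ are $\tO(n)$. Moreover $\R(\Win_g)=\tO(n\,\R(g))$ and $\Q(\Win_g)=\tO(\sqrt n\,\Q(g))$ for non-constant $g$.
\end{claim}

\begin{proof}
Whether column $i$ is a winner can be decided by reading the column and then at most $n$ further bits. This bounds $\UC_1$, by Observation~\ref{obs:basic}. If every $z_i$ has a zero, these $n$ zeros form a certificate. If some $z_i=1^n$, no other column can be a winner, so the bits read for column $i$ form a certificate. This bounds $\C$.

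In a duel between columns $i<j$, run an algorithm for $g^c$ with error $n^{-2}$ on $x_i$, and let $a$ be its output. Read $p_j$ from $\cell_a(y_i)$. Select $i$ if bit $p_j$ of $z_j$ is $0$, and select $j$ otherwise. If $i$ is the winner, it is selected with probability at least $1-n^{-2}$. If $j$ is the winner, it is always selected. So the winner is a champion. A knockout, followed by a full check of the candidate, gives the bound on $\R$.

For $\Q$, find a candidate $i$ by Lemma~\ref{lem:duel} and compute its address $a$. The statement that $i$ is a winner with address $a$ is a conjunction of $\tO(n)$ tests, each of which reads $\tO(1)$ bits. There is one test for each bit of $z_i$, each gate, each circuit output and each pointer. Accept if Grover search finds no failed test.
\end{proof}

\begin{claim}\label{cl:R}
$\R(\Win_g)>nT/100$, where $T=\lfloor\eta\,\R(g)\rfloor$.
\end{claim}

\begin{proof}
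Take $\mu$ from Lemma~\ref{lem:hide}. In the \emph{null} distribution all parts of the input are independent: $x_i\sim\mu$, $y_i$ is uniform, and $z_i$ has a single zero at a uniform position. Here $\Win_g=0$. To \emph{plant} column $i$, set $z_i=1^n$ and resample $y_i$ uniformly, subject to the addressed cell holding the correct gate values, then pointers to the zeros of the other columns, then a fixed padding. Now $\Win_g=1$.

Let $\mathcal A$ make at most $nT/100$ queries, and let $i$ be uniform. Let $\mathcal A_i$ run $\mathcal A$, but stop and accept when $\mathcal A$ attempts a $(T+1)$st query to column $i$. On null inputs this happens with probability at most $1/100$. On planted inputs it can only increase the acceptance probability.

Fix $i$ and the other columns. Then $\mathcal A_i$ is a $T$-query algorithm for column $i$. Replacing $z_i$ by $1^n$ changes its acceptance probability by at most $T/n\le1/256$. Resampling $y_i$ then changes it by at most $6/m$, by Lemma~\ref{lem:hide}. So $\mathcal A$ accepts a planted input with probability at most $1/100+1/256+6/m<1/3$ more than a null input. Hence $\mathcal A$ does not compute $\Win_g$.
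\end{proof}

\begin{claim}\label{cl:R0}
Let $g$ be gap majority on $n$ bits, equal to $0$ on weights at most $n/3$ and to $1$ on weights at least $2n/3$. Then $\Rz(\Win_g)=\Omega(n^2)$.
\end{claim}

\begin{proof}
Fix each of the $c$ strings in each $x_i$ to have weight $n/2$, and fix $y_i=0$. Give each $z_i$ a single zero, at independent uniform positions. By averaging, it suffices to bound the expected cost of a decision tree that computes $\Win_g$. Put $T=n/256$.

Suppose that the tree stops after at most $T$ queries to some column $i$, without having found the zero of $z_i$. By Lemma~\ref{lem:expose}, some address $a$ is not exposed by its queries to $y_i$. Changing only unqueried bits, we can make $z_i=1^n$ and $g^c(x_i)=a$. Every line of $a$ has an unqueried point, so we can also give $\cell_a(y_i)$ any content. Thus column $i$ can be made a winner, and the tree errs.

So in every column the tree finds the zero or makes more than $T$ queries. With the other columns fixed, its first $T$ queries to column $i$ find the zero with probability at most $T/n\le1/2$. The expected cost is therefore at least $nT/2$.
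\end{proof}

Choose $n$ with $n^2\le t<4n^2$. For $E_{\Rz}(t)$ take $\Win_g$ with $g$ gap majority. It has a counting circuit of size $\tO(n)$, and $\R(g)$ and $\Q(g)$ are $O(1)$.

For $E_{\R}(t)$ take $\Win_g$ with $g$ equal to $k$-Forrelation, where $k>1/\eps$ is fixed and $n/(2k)<q\le n$ is chosen with $kq\le n$. The fast Walsh--Hadamard transform computes the integer $q^{(k+1)/2}\Phi$ with $O(kq\log q)$ additions and sign changes of $O(k\log q)$-bit integers. Comparing it with fixed thresholds gives the required circuit. Theorem~\ref{thm:forr} and Claim~\ref{cl:R} give $\R(\Win_g)=\widetilde\Omega(n^{2-1/k})$. In both cases Claim~\ref{cl:upper} gives the upper bounds.

\subsection{Separation between approximate degree and certificate complexity}

The next lemma is the construction of Bun and Thaler \cite{BT}, applied to Sherstov's DNF. We give the proof in order to keep track of the number of variables.

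\begin{lemma}\label{lem:BT}
For every $\delta>0$ and all large $n$ there is a function on $\tO(n^2)$ variables with $\adeg=\Omega(n^{2-2\delta})$ and $\C=\tO(n)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the monotone DNF of Theorem~\ref{thm:She}, and let $d=\adeg(\varphi)$. Let $\varphi^*(u)=\neg\varphi(\neg u)$. This is a monotone CNF of constant width, and it also has approximate degree $d$. For a suitable odd $k=O(\log n)$, put $h=\varphi^*\circ\MAJ_k\circ\varphi$. It has $kn^2$ variables.

A $1$-input of $h$ is certified by at most $kn$ satisfied terms of copies of $\varphi$. A $0$-input is certified by the $O(kn)$ variables below one falsified clause of $\varphi^*$. So $\C(h)=\tO(n)$.

By duality there are distributions $\mu_0,\mu_1$ on $\zone^n$ that agree on all polynomials of degree below $d$ and satisfy $\E_{\mu_1}\varphi-\E_{\mu_0}\varphi>2/3$. So $\varphi=b$ with probability above $2/3$ under $\mu_b$. Choose $k$ so that $\MAJ_k\circ\varphi=b$ with probability at least $1-1/(100n)$ under $\mu_b^k$.

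Let $p$ approximate $h$ within $1/10$. For $u\in\zone^n$, let $q(u)$ be the expectation of $p$ when block $i$ is drawn from $\mu_{u_i}^k$, independently for all $i$. Then $q$ approximates $\varphi^*$ within $1/10+1/100$. The expectation of a monomial is a product over the blocks, and the factor for block $i$ depends on $u_i$ only if the monomial has degree at least $d$ in that block. Hence $d\le\deg(q)\le\deg(p)/d$, and $\adeg(h)=\Omega(d^2)$.
\end{proof}

Taking $n=\lceil\sqrt t\rceil$ and $\delta<\eps$ gives $E_{\adeg}(t)$.

\subsection{Separation between quantum query complexity and approximate degree}

Following Aaronson, Ben-David and Kothari \cite{ABK16}, we take a cheat sheet of a recursively composed function, whose certificates can be checked by local tests. The cells are again stored in a memory.

\subsubsection{Function definition}

Fix $\delta<\min\{\eps,1/2\}$. By Lemma~\ref{lem:BT} and Theorem~\ref{thm:adv}, there is a fixed function $h_1$ on $v$ variables with $\Adv(h_1)\ge v^{1-\delta}$ and $\beta:=\C(h_1)\le v^{1/2+\delta}$. Choose $d$ with $v^d\le t<v^{d+1}$, and let $h$ be the $d$-fold composition of $h_1$ with itself. It has $m=v^d$ variables, indexed by $[v]^d$, and $\Q(h)=\Omega(m^{1-\delta})$.

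A \emph{description} is a complete $\beta$-ary tree of depth $d$ in which each internal node carries $\beta$ pairs from $[v]\times\zone$, one for each child. It takes $O(\beta^d)$ bits. Given an input $x$ of $h$ and a claimed value $e$, each path from the root to a leaf defines a test:
\begin{itemize}
\item the pairs at the root form an $e$-certificate of $h_1$;
\item the pairs at each later internal node on the path form a certificate of $h_1$ for the bit in the pair leading to that node;
\item the variable of $x$ named by the $d$ indices along the path equals the bit in the last pair.
\end{itemize}
By induction on $d$, some description passes all $\beta^d$ tests if and only if $h(x)=e$. (Shorter certificates are padded to size $\beta$.) Each test reads $O(d)$ bits of the description and one bit of $x$.

The input of $E_{\Q}(t)$ consists of inputs $x_1,\dots,x_c$ of $h$ and a memory $y$ of width $m$. For an address $a$, let $V_a=1$ if $\cell_a(y)$ begins with ten zeros, followed by $c$ descriptions that pass the tests for $h(x_1)=a_1,\dots,h(x_c)=a_c$. These fit into a cell for large $d$, since $\beta<v$. Define $E_{\Q}(t)=\bigvee_aV_a$. This function has $\tO(m)$ variables.

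\subsubsection{Properties of the function}

If $V_a=1$, then $a=h^c(x)$. So the functions $V_a$ accept disjoint sets. Each has a decision tree of depth $\tO(\beta^d)$, which gives $\UC_1=\tO(\beta^d)=\tO(m^{1/2+\delta})$. Any input is certified by certificates for the $c$ values $h(x_i)$, together with the bits read by the tree for $V_{h^c(x)}$. So $\C=\tO(m^{1/2+\delta})$ as well.

Each $V_a$ is a conjunction of $\tO(\beta^d)$ tests that read $\tO(1)$ bits. Grover search, repeated $O(c)$ times, computes it with error $2^{-c}/3$. The sum over $a$ of the acceptance polynomials approximates $E_{\Q}(t)$ within $1/3$. Hence $\adeg=\tO(\beta^{d/2})=\tO(m^{1/4+\delta/2})$.

For the lower bound, apply Lemma~\ref{lem:hide} with $g=h$ and $M=\Q$. Let $w(x)$ consist of ten zeros, then correct descriptions, then padding. The function is always $1$ under $\nu_1$, and it is $1$ with probability at most $2^{-10}$ under $\nu_0$. An algorithm with error $1/3$ distinguishes the two distributions with advantage above $1/4$. So it makes more than $\lfloor\eta\,\Q(h)\rfloor=\Omega(m^{1-\delta})$ queries. This completes the proof of Theorem~\ref{thm:extremal}. \qed

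\section{Simultaneous separations and the conversion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second statement implies the first. The first implies \eqref{eq:polytope}, by Theorem~\ref{thm:known}, Lemma~\ref{lem:KT} and $\D\le N$.

Now assume \eqref{eq:polytope}. Then all the exponents lie in $[1/4,1]$, and $e_B\ge1/2$ for $B\notin\{\Q,\adeg\}$. We claim that
\begin{equation}\label{eq:dominate}
e_A/\alpha(A,B)\le e_B\qquad\text{for all }A,B\in\M .
\end{equation}
The entries equal to $1$ correspond to inequalities $e_A\le e_B$ that follow from \eqref{eq:polytope}. The entries equal to $2$ in the first five columns follow from $e_A/2\le1/2\le e_B$. The entries equal to $4$ follow from $e_A/4\le1/4\le e_B$. The two remaining entries are in row $\RC$, and they follow from $e_{\RC}/2\le e_{\adeg}\le e_{\Q}$.

Fix a small $\eps>0$ and let $N$ be large. Put $t_A=N^{(1-2\eps)e_A}$, and let $f$ be the XOR of the seven functions $E_A(t_A)$ on disjoint variables. It has at most $7N^{1-\eps}$ variables, so Theorem~\ref{thm:embed} turns it into a cyclically invariant $F_N$ on exactly $N$ variables.

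For each $B\in\M$, the function $E_B(t_B)$ or its negation is a restriction of $F_N$. So $B(F_N)\ge N^{e_B-3\eps}$. By \eqref{eq:dominate} and Observation~\ref{obs:basic}, $B(f)=O(N^{e_B+\eps})$. The additive term in Theorem~\ref{thm:embed} is $\tO(N^{e_B})$. Hence $B(F_N)\le N^{e_B+2\eps}$. Letting $\eps$ tend to $0$ slowly with $N$ gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
For a non-constant transitive function, all seven measures are $O(N)$. The first five are $\Omega(\sqrt N)$ and the last two are $\Omega(N^{1/4})$. With Theorem~\ref{thm:known}, this gives the upper bounds by the same case analysis as for \eqref{eq:dominate}.

For the lower bounds, apply Theorem~\ref{thm:embed} to $E_A(t)$ with $N=\lceil2t^{1+\eps}\rceil$. The resulting function has $A\ge t^{1-\eps}$ and $B\le t^{1/\alpha(A,B)+2\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
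For $M\in\M\cup\{\deg\}$, let $M^*$ be the denominator in the statement, that is, $M(f)$ or $\max\{M(f),\sqrt d\}$. By Theorem~\ref{thm:known}, $M^*=\Omega(d^{1/4})$ for $M\in\{\Q,\adeg\}$, and $M^*\ge\sqrt d$ for the other six measures. Also, every $M(f)$ lies between $\Omega(d^{1/4})$ and $O(d)$.

Fix a small $\delta>0$. Let $f'$ be the XOR, on disjoint variables, of the following nine functions:
\begin{enumerate}
\item the functions $E_A(A(f))$ for $A\in\{\D,\Rz,\R,\Q,\adeg\}$, with $\delta$ in place of $\eps$;
\item the three functions obtained from $f$ in Theorem~\ref{thm:condC} and Lemma~\ref{lem:condRC};
\item $\OR$ on $\lceil\sqrt d\rceil$ variables.
\end{enumerate}
It has $O(d^{1+\delta})$ variables. For each $M$, one of these functions has measure $\Omega(d^{-\delta}M^*)$. For $M\in\{\R,\RC,\deg\}$ the term $\sqrt d$ comes from the last one.

We check that each of the nine has measure $O(d^{\delta}M^*)$. For the second item this follows from Observation~\ref{obs:basic}, because the maps are $O(\log d)$-local. For the third it follows from the lower bounds on $M^*$.

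Consider the first item and $M\in\M$. If $\alpha(A,M)=1$, then $A(f)=O(M(f))$ by Theorem~\ref{thm:known}. If $\alpha(A,M)=2$, then $M\notin\{\Q,\adeg\}$, so $A(f)^{1/2}=O(\sqrt d)=O(M^*)$. If $\alpha(A,M)=4$, then $A(f)^{1/4}=O(d^{1/4})=O(M^*)$. For $M=\deg$, the function with $A=\adeg$ has at most $\deg(f)^{1+\delta}$ variables, and the other four have degree $O(d^{1/2+\delta})$.

Finally, apply Theorem~\ref{thm:embed} to $f'$ with $N=O(d^{1+\delta})$. The additive terms are $O(d^{\delta}M^*)$. Taking $\delta=\eps/2$ and $d$ large proves the theorem.
\end{proof}

\section{Separations involving degree and sensitivity}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Fix a small $\delta>0$. For $A\in\{\C,\Q,\adeg\}$, take $E_A(t)$ with parameter $\delta$, and apply Theorem~\ref{thm:embed} with some $N=\Theta(t^{1+\delta})$ that is not divisible by $3$. Call the result $F_A$. It has $A(F_A)\ge t^{1-\delta}$.

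The functions $F_{\C}$ and $F_{\Q}$ have $\deg=O(t^{1/2+\delta})$ and $\lambda=O(\adeg)=O(t^{1/4+\delta})$. The function $F_{\adeg}$ has $\lambda\le\s\le\bs\le\C=O(t^{1/2+\delta})$. This proves the first and third items.

For the second item we use the desensitization of Ben-David, Hatami and Tal \cite{BHT}. Let $F$ be $F_{\C}$ or $F_{\Q}$. It has an unambiguous collection that is closed under rotation, with certificates of size at most $k=O(t^{1/2+\delta})$. Let $F'(x,x',x'')=1$ if one certificate of the collection is consistent with all three strings. Then $F'$ is invariant under $\Z_3\times\Z_N\cong\Z_{3N}$, so it is cyclically invariant. Identifying the three strings gives $F$.

A $1$-input of $F'$ has at most $3k$ sensitive bits. Suppose that a $0$-input has a sensitive bit. Then two of its strings satisfy a common certificate, and the third violates that certificate in exactly one bit. Any single flip leaves one of the two strings unchanged, so it cannot make a different certificate hold. Hence a $0$-input has at most one sensitive bit.

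Let $\varphi$ be a cyclically invariant monotone DNF of constant width on $r=\Theta(\sqrt t)$ variables. Then $\varphi\circ F'$ is cyclically invariant: number position $i$ of block $j$ as $j+ri$. At a $1$-input, only the blocks of one satisfied term can contain sensitive bits. At a $0$-input, only blocks of value $0$ can. So $\s(\varphi\circ F')=O(k+r)=O(t^{1/2+\delta})$.

For $F=F_{\C}$ take $\varphi=\OR_r$. Then $\C_0(\varphi\circ F')=r\,\C_0(F')=\Omega(t^{3/2-\delta})$.

For $F=F_{\Q}$ let $\varphi_0$ be the DNF of Theorem~\ref{thm:She} on $n=\lceil\sqrt t\rceil$ variables. On $\Z_{2n+4}$ define
\[
\varphi(u)=\bigvee_{j}\Bigl(u_j\wedge u_{j+1}\wedge u_{j+2}\wedge\varphi_0(u_{j+4},u_{j+6},\dots,u_{j+2n+2})\Bigr).
\]
This is a cyclically invariant monotone DNF of constant width. Setting $u_0=u_1=u_2=1$ and $u_3=u_5=\dots=u_{2n+3}=0$ leaves $\varphi_0$. So $\Q(\varphi)=\Omega(n^{1-\delta})$, and Theorem~\ref{thm:adv} gives $\Q(\varphi\circ F')=\Omega(t^{3/2-2\delta})$. Taking $\delta$ small enough completes the proof.
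\end{proof}

\section{Conclusion}

For the seven measures in $\M$, the polynomial relationships on transitive functions are now completely known, and cyclic symmetry already realizes all of them. Our results stop short of a conversion for all twelve measures, and they leave the following questions.

\begin{itemize}
\item Theorem~\ref{thm:convert} replaces $\R$ by $\max\{\R,\sqrt{\D}\}$. This changes nothing in the exponent if the next problem has a positive answer. A negative answer would show that transitivity changes the exponent for $\D$ against $\R$.
\begin{open}
Is $\D(f)\le\R(f)^{2+o(1)}$ for every total function $f$?
\end{open}

\item Theorems~\ref{thm:main} and~\ref{thm:convert} do not determine $\QE$, $\bs$, $\s$ or $\lambda$, and we do not know whether the term $\sqrt d$ is needed for $\deg$. Adding $\deg$ to Theorem~\ref{thm:main} would require further inequalities with unknown exponents, since $\deg=O(\R^{1.943})$ \cite{Kot}.
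\begin{open}
Which of the remaining measures can be added to the conversion?
\end{open}

\item Theorem~\ref{thm:embed} and the reductions in Section~\ref{sec:reduce} lose only polylogarithmic factors. The larger losses come from the extremal functions for $\R$, $\Q$ and $\adeg$.
\begin{open}
Does Theorem~\ref{thm:convert} hold with polylogarithmic factors in place of $d^{\eps}$?
\end{open}

\item Our quantum algorithms need direct access to a variable once the frame is known. In a graph with unlabelled vertices this access is expensive.
\begin{open}
Which points of the polytope \eqref{eq:polytope} are attained by graph properties?
\end{open}
\end{itemize}

\end{document}
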